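\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\ba}{_{\mathrm{base}}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\ari}{ari}
\DeclareMathOperator{\cd}{card}
\DeclareMathOperator{\cf}{cf}

\title{Colimits of representable functors:\\
the exact cardinality bound, and a gap below it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ and $\D$ be varieties of algebras. Bergman proved that the
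category of representable functors $\C\to\D$ has small colimits, and
bounded the cardinalities of the coalgebras representing them.

His bound is here replaced by the best possible one. The theorem is also
extended to every $\D$ that is monadic over sets, with or without rank.
The corresponding extension for $\C$ is shown to be false.

It is then shown that there is a gap below the bound. If $\C$ and $\D$ are
finitary and have countably many operations, the coalgebra representing
the initial functor is either countable or of cardinality $2^{\aleph_0}$.
The same holds for every limit of a countable diagram of countable
coalgebras. No assumption on the continuum is made. The gap persists for
uncountable data of size $\kappa$, where the alternatives are ``at most
$\kappa$'' and ``exactly $\kappa^{\aleph_0}$''. This is proved for
$\kappa<2^{\aleph_0}$, for strong limit $\kappa$, and, under the Singular
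Cardinal Hypothesis, for all $\kappa$.
\end{abstract}

The existence theorem and upper bound are Theorem~\ref{T.final}. The gap is
Theorem~\ref{T.gap}, with Corollaries~\ref{C.countable}
and~\ref{C.kappa}. Part~II shows that the bound is attained
(Theorem~\ref{T.exact}), and tests the hypotheses of these results.

\begin{center}\textbf{I. GENERAL RESULTS.}\end{center}

\section{Conventions; large varieties, coalgebras, and pseudocoalgebras.}
\label{S.conv}

Our notation is mostly that of \cite{B}. The word ``countable'' includes
``finite''.

Except in \S\ref{S.large}, $\C$ is a variety with a small set $\Omega_\C$ of
operations, possibly infinitary, and $\lambda_\C$ is a regular infinite
cardinal exceeding their arities. The free $\C$-algebra on $X$ is
$F_\C(X)$. We write $\coprod_I A$ for the $I$-fold copower of $A$, and $q_i$
for its coprojections. A homomorphism $e:A\to B$ induces
$\coprod e:\coprod_I A\to\coprod_I B$, a set map $r:I\to J$ induces
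$r_*:\coprod_I A\to\coprod_J A$, and homomorphisms $e_i:A\to B$ induce
$\bigvee_i e_i:\coprod_I A\to B$. We identify $\coprod_I F_\C(X)$ with
$F_\C(I\times X)$. Kernels are congruences.

The variety $\D$ may be \emph{large}. This means that its operations
$\Omega_\D$ and its identities need not form small sets, though each arity
is small and so is each algebra. Every category monadic over $\Set$ is a
possibly large variety having free algebras \cite{Linton}.

An \emph{$\Omega_\D$-coalgebra} $R$ consists of a $\C$-algebra $|R|$, with
underlying set $\|R\|$, and homomorphisms
$\alpha^R:|R|\to\coprod_{\ari(\alpha)}|R|$ for $\alpha\in\Omega_\D$. Each
$I$-ary term $s$ gives a derived co-operation $s^R:|R|\to\coprod_I|R|$. The
$i$-th variable gives $q_i$, and
\begin{equation}\label{x.derived}
s^R=\Bigl(\bigvee\nolimits_j s_j^R\Bigr)\circ\alpha^R
\qquad\text{if } s=\alpha((s_j)_{j\in\ari(\alpha)}).
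\end{equation}
Morphisms of coalgebras respect derived co-operations. If $rs$ is the term
obtained from $s$ by renaming variables along $r:I\to J$, then
$(rs)^R=r_*s^R$. We call $R$ a \emph{$\D$-coalgebra} if $s^R=t^R$ for each
identity $s=t$ holding in $\D$; it is enough to check the defining
identities. The category $\Coalg(\C,\D)$ of these is dual to the category
$\Rep(\C,\D)$ of representable functors $\C\to\D$ \cite{Freyd}.

A \emph{pseudocoalgebra} $S$ \cite[\S4]{B} consists of $\C$-algebras $S\ba$
and $S_\alpha$ $(\alpha\in\Omega_\D)$, and homomorphisms
$\alpha^S,\,c^S_{\alpha,j}:S\ba\to S_\alpha$ $(j\in\ari(\alpha))$. A
coalgebra \emph{over $S$} is a coalgebra $R$ with a homomorphism
$f^R:|R|\to S\ba$ such that
\begin{equation}\label{x.over}
\Bigl(\bigvee\nolimits_j c^S_{\alpha,j}\,f^R\Bigr)\circ\alpha^R
=\alpha^S\circ f^R\qquad(\alpha\in\Omega_\D).
\end{equation}
Coproducts of $\D$-coalgebras over $S$ exist, and are formed on underlying
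algebras.

A coalgebra is a pseudocoalgebra whose $S_\alpha$ are the copowers of $S\ba$,
and small limits of pseudocoalgebras are formed componentwise. If $S$ is
this componentwise limit for a diagram of $\D$-coalgebras, then a final
$\D$-coalgebra over $S$ is a limit of the diagram in $\Coalg(\C,\D)$. If all
the $S_\alpha$ have one element, then a final $\D$-coalgebra over $S$ is a
\emph{cofree} coalgebra on $S\ba$.

The only smallness we shall ask of $\D$ is the existence of the following.

\begin{definition}\label{D.adequate}
A small set $\Delta$ of $\Omega_\D$-terms is \emph{adequate} if every
$\Omega_\D$-term of arity $<\lambda_\C$ is equal, by an identity holding in
$\D$, to a term composed from members of $\Delta$ and variables.
\end{definition}

If $\Omega_\D$ is small, it is adequate. If $\D$ has free algebras on fewer
than $\lambda_\C$ generators, we get an adequate set by choosing a term for
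each of their elements. Treating the members of $\Delta$ as operation
symbols, we may regard every $\Omega_\D$-coalgebra as a $\Delta$-coalgebra.

\section{Background; what is added here; the ideas of the proofs.}
\label{S.back}

Suppose for the moment that $\Omega_\D$ is small, and let $\lambda_\D$ be a
regular infinite cardinal exceeding its arities. Bergman's main theorem
\cite[Theorem~4.6]{B} says that there is a final $\D$-coalgebra over each
$S$, of cardinality at most
\begin{equation}\label{x.old}
\max(\cd(S\ba),\lambda_\D)^{\,
\max(\cd(\Omega_\C),\,\cd(\Omega_\D),\,2)^{<\lambda_\C}}.
\end{equation}

As Par\'e observed (see \cite{B}), existence also follows from the theory of
accessible categories \cite{MP}. Poinsot and Porst \cite[Theorem~17]{PP},
using work of Bird \cite{Bird}, show that the coalgebras for a Lawvere theory
in any locally presentable category form a locally presentable category.
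Ulmer's results on inserters and equifiers \cite{Ulmer}, reproved and
extended by Positselski \cite{Pos}, control the presentability rank of such
categories. When the operations and identities of $\D$ are few enough, and of
small enough arity, an upper bound like ours can also be extracted from those
results. All of this concerns a $\D$ given by a small amount of data. To my
knowledge, neither the optimal bound nor the cardinalities possible below it
have been determined.

Here is the bound we shall obtain. Given an adequate set $\Delta$, let $\mu$
be the least cardinal such that
\begin{equation}\label{x.mu}
\begin{aligned}
&\mu\ \geq\ 2,\ \ \cd(\Omega_\C),\ \ \cd(S\ba),\ \
 \ari(\alpha)\ \ (\alpha\in\Delta);\\
&\mu^\iota\leq\mu\quad\text{for}\quad
 \iota=\aleph_0,\ \ \cd(\Delta),\ \ \ari(o)\ \ (o\in\Omega_\C).
\end{aligned}
\end{equation}
When $\Delta=\Omega_\D$, the cardinal \eqref{x.old} satisfies these
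conditions, so it is at least $\mu$. It is often larger. Let $\D$ be the
variety of rings and let $S$ be trivial. If $\C$ is the variety of real
associative algebras, or has finitely many operations of which the largest
arity is $\aleph_0$, then \eqref{x.old} is $2^{2^{\aleph_0}}$, while
$\mu=2^{\aleph_0}$.

The proof of the upper bound is short. We keep Bergman's strongly quasifinal
coalgebras. Instead of covering them by small subcoalgebras, we cover them by
images of coalgebras whose underlying algebras are free, and which need not
cosatisfy any identities. This resembles the use of tree coalgebras in
\cite{AP}, and of complexes in \cite{KMV}.

The gap theorem takes more work. In the countable finitary case Bergman's
bound is already $2^{\aleph_0}$ \cite[Corollary~4.8]{B}, and his examples
\cite[\S5]{B} include final coalgebras that are finite, countably infinite,
and of continuum cardinality. The question is whether anything else can
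occur. Elements of the final coalgebra can be coded by reals, but two codes
name the same element when \emph{there exists} a countable coalgebra
identifying them. This is an analytic equivalence relation. Burgess's theorem
\cite{Burgess} allows such a relation to have exactly $\aleph_1$ classes, and
some analytic equivalence relations do. So the coalgebra structure has to be
used.

We separate the elements of the final coalgebra $R$ by a transfinite sequence
of tests, each using the information given by the earlier ones. (Morley's
analysis of countable models \cite{Morley} is a precedent.) If $R$ is
uncountable, then either some countable stage already separates uncountably
many elements, or the process runs for $\omega_1$ steps. The second case is
the one that might produce $\aleph_1$ elements. In it we choose, for each
$\xi<\omega_1$, a pair of elements first separated by the $\xi$-th test. A
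diagonal intersection shows that every stationary set of indices $\xi$ can be
split into two stationary sets that are told apart at some fixed stage. We
then build a binary tree of stationary sets, as in the classical perfect set
argument (see \cite{Stone} for its nonseparable form). Along each branch,
countable pieces of $R$ converge to a coalgebra, which maps to $R$ by
finality. Different branches give different maps.

\section{Quotients of coalgebras.}\label{S.quot}

In this section and the next, fix an adequate set $\Delta$ and a
pseudocoalgebra $S$.

\begin{lemma}\label{L.support}
If $u\neq v$ in $\coprod_I A$, there is a map $r:I\to J$ with
$\cd(J)<\lambda_\C$ such that $r_*u\neq r_*v$. Hence a $\D$-coalgebra $R$ is
determined by $|R|$ and the $\alpha^R$ with $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
We may assume $I\neq\emptyset$. The elements $u,v$ lie in the subalgebra
generated by the copies of $A$ indexed by some nonempty $J\subseteq I$ of
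cardinality $<\lambda_\C$. Let $j:J\to I$ be the inclusion and $r$ a
retraction. Then $j_*r_*$ fixes $u$ and $v$, so $r_*u\neq r_*v$.

Thus any $s^R$ is determined by the maps $r_*s^R=(rs)^R$ with $rs$ of arity
$<\lambda_\C$. By adequacy, these are determined by the $\alpha^R$ with
$\alpha\in\Delta$.
\end{proof}

\begin{lemma}\label{L.quot}
Let $R$ be a $\D$-coalgebra over $S$, and $e:|R|\to B$ a surjective
homomorphism. Then $B$ can be made a $\D$-coalgebra over $S$, with $e$ a
morphism over $S$, if and only if
\begin{equation}\label{x.adm}
f^R\ \text{ and the maps }\ (\textstyle\coprod e)\,\alpha^R\ \
(\alpha\in\Delta)\ \text{ all factor through } e.
\end{equation}
\end{lemma}

\begin{proof}
Necessity is clear. Assume \eqref{x.adm}. Then $e$ is a morphism onto a
$\Delta$-coalgebra, so $(\coprod e)s^R$ factors through $e$ for each term $s$
composed from $\Delta$. By adequacy, this holds for each $s$ of arity
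$<\lambda_\C$.

Now let $s$ have any arity $I$, and suppose $e(a)=e(b)$. For every $r:I\to J$
with $\cd(J)<\lambda_\C$, the map $r_*(\coprod e)s^R=(\coprod e)(rs)^R$ agrees
on $a$ and $b$. By Lemma~\ref{L.support}, so does $(\coprod e)s^R$. Hence all
co-operations descend to $B$. The identities of $\D$ and the equations
\eqref{x.over} pass to $B$ because $e$ is surjective.
\end{proof}

Following \cite{B}, call a $\D$-coalgebra over $S$ \emph{strongly quasifinal}
if every surjective morphism from it to a $\D$-coalgebra over $S$ is an
isomorphism. A final $\D$-coalgebra over $S$ has this property, since every
morphism out of it has a left inverse.

\begin{lemma}\label{L.quasi}
\textup{(i)} Every $\D$-coalgebra over $S$ maps onto a strongly quasifinal
one.

\textup{(ii)} Let $R$ be strongly quasifinal, and $A$ any
$\Delta$-coalgebra. If $h,h':A\to R$ are morphisms of $\Delta$-coalgebras
with $f^Rh=f^Rh'$, then $h=h'$.
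\end{lemma}

\begin{proof}
(i) Given $R$, let $e$ be the quotient map by the join of the kernels of all
surjections $e'$ satisfying \eqref{x.adm}. Each $\ker e'$ lies in $\ker f^R$,
and in $\ker((\coprod e')\alpha^R)\subseteq\ker((\coprod e)\alpha^R)$ for
$\alpha\in\Delta$. So $e$ satisfies \eqref{x.adm}. Its kernel is the largest
possible, so the quotient is strongly quasifinal.

(ii) Let $e$ be the coequalizer of $h$ and $h'$ in $\C$. For
$\alpha\in\Delta$,
\[
(\textstyle\coprod e)\,\alpha^Rh=(\coprod eh)\,\alpha^A
=(\coprod eh')\,\alpha^A=(\coprod e)\,\alpha^Rh'.
\]
So $e$ satisfies \eqref{x.adm}, and must be an isomorphism.
\end{proof}

\section{Existence of final coalgebras, and the upper bound.}\label{S.bound}

\begin{lemma}\label{L.bound}
A strongly quasifinal $\D$-coalgebra $R$ over $S$ has cardinality at most the
cardinal $\mu$ of \eqref{x.mu}.
\end{lemma}

\begin{proof}
Let $\nu$ be the least cardinal with $\mu^\nu>\mu$. Then $\nu\leq\mu$, and
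$\nu$ exceeds $\aleph_0$, $\cd(\Delta)$ and all arities of $\C$. Also $\nu$ is
regular: if it were the sum of $\iota<\nu$ smaller cardinals $\nu_i$, we would
have $\mu^\nu=\prod_i\mu^{\nu_i}\leq\mu^\iota\leq\mu$. It follows that each
element of a $\C$-algebra is a word in fewer than $\nu$ members of any given
generating set. It also follows that a $\C$-algebra with at most $\mu$
generators has at most $\mu$ elements, since it is reached from them in $\nu$
steps, each adding at most $\mu$ elements.

Let $a\in\|R\|$ and put $X_0=\{a\}$. Given $X_n\subseteq\|R\|$ of cardinality
$<\nu$, choose $X_{n+1}\supseteq X_n$ of cardinality $<\nu$ such that each
$\alpha^R(x)$ $(\alpha\in\Delta,\ x\in X_n)$ is a word in copies of elements
of $X_{n+1}$. The union $X$ of the $X_n$ has cardinality $<\nu$. The chosen
words make $F_\C(X)$ a $\Delta$-coalgebra, for which the evaluation map
$h:F_\C(X)\to|R|$ is a morphism. Identify $X$ with a cardinal $\iota<\nu$, so
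that $a$ corresponds to $0$. By Lemma~\ref{L.quasi}(ii), $a=h(0)$ is
determined by $\iota$, the $\Delta$-coalgebra structure on $F_\C(\iota)$, and
the map $f^Rh$.

There are at most $\mu$ choices of $\iota$. Each algebra
$F_\C(\ari(\alpha)\times\iota)$ has at most $\mu$ elements, so there are at
most $\mu^{\iota\cdot\cd(\Delta)}\leq\mu$ choices of structure. There are at
most $\mu^\iota\leq\mu$ choices of $f^Rh$. Hence there are at most $\mu$
elements $a$.
\end{proof}

\begin{theorem}\label{T.final}
Let $\D$ be a possibly large variety with an adequate set $\Delta$. Then over
every pseudocoalgebra $S$ there is a final $\D$-coalgebra, and its cardinality
is at most the cardinal $\mu$ of \eqref{x.mu}.

In particular, for every category $\D$ monadic over $\Set$, the category
$\Rep(\C,\D)$ has small colimits, and there is a cofree $\D$-coalgebra on
every $\C$-algebra.
\end{theorem}

\begin{proof}
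By Lemmas~\ref{L.bound} and~\ref{L.support}, the strongly quasifinal
coalgebras over $S$ have a small set of representatives up to isomorphism.
Let $R$ be a strongly quasifinal image of their coproduct. Every
$\D$-coalgebra over $S$ has a morphism to $R$ by Lemma~\ref{L.quasi}(i), and
only one by Lemma~\ref{L.quasi}(ii). Lemma~\ref{L.bound} gives the bound. The
last assertion follows from the remarks of \S\ref{S.conv}.
\end{proof}

\section{Tests, charts, and the splitting of stationary sets.}\label{S.split}

In this section and the next we make the following assumptions.
\begin{equation}\label{x.hyp}
\parbox{.86\textwidth}{$\C$ is finitary and $\Omega_\D$ is countable. $S$ is
the limit of a small diagram having countably many objects, the
pseudocoalgebras $S^i$. The cardinal $\kappa$ is infinite, and is at least
$\cd(\Omega_\C)$, each $\ari(\alpha)$ $(\alpha\in\Omega_\D)$, and each
$\cd(S^i\ba)$.}
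\end{equation}
Nothing is assumed about the identities of either variety. Let $R$ be the
final $\D$-coalgebra over $S$, and $f_i:|R|\to S^i\ba$ the components of
$f^R$. Until we reach Theorem~\ref{T.gap}, \emph{assume that
$\cd(\|R\|)>\kappa$}. Note that a $\C$-algebra with at most $\kappa$
generators has at most $\kappa$ elements.

We define by recursion homomorphisms $\tau_\gamma$ with domain $|R|$, called
\emph{tests}. Given $\tau_\delta$ for $\delta<\gamma$, let
\[
\pi_\gamma:|R|\to B_\gamma
\quad\text{be the quotient map by}\quad
\bigcap\nolimits_{\delta<\gamma}\ker\tau_\delta.
\]
Thus $B_0$ has one element. If $\gamma=\kappa^+$ or $\cd(B_\gamma)>\kappa$, we
stop. Otherwise $\pi_\gamma$ is not one-to-one. As $R$ is strongly quasifinal,
Lemma~\ref{L.quot} with $\Delta=\Omega_\D$ shows that one of the maps
\begin{equation}\label{x.tests}
f_i,\qquad(\textstyle\coprod\pi_\gamma)\,\alpha^R\quad(\alpha\in\Omega_\D)
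\end{equation}
does not factor through $\pi_\gamma$. Let $\tau_\gamma$ be such a map.

Let $\sigma\leq\kappa^+$ be the ordinal at which we stop. For $\gamma<\sigma$,
both $B_\gamma$ and the codomain of $\tau_\gamma$ have cardinality at most
$\kappa$, and $B_{\gamma+1}$ embeds in their product. So $\sigma$ is a nonzero
limit ordinal.

Next we describe countable pieces of $R$. Put $X=\{x_0,x_1,\dots\}$ and
$F=F_\C(X)$. For $\Sigma\subseteq\Omega_\C$, a \emph{$\Sigma$-element} of
$\coprod_IF$ is one expressible from the generators $I\times X$ using only
operations in $\Sigma$. A \emph{$\Sigma$-pair} is a pair of such elements.

\begin{definition}\label{D.chart}
A \emph{chart} consists of a homomorphism $h:F\to|R|$, a countable set
$\Sigma\subseteq\Omega_\C$, and the following further data.

(i) An $\Omega_\D$-coalgebra structure on $F$ which makes $h$ a morphism, and
whose co-operations carry members of $X$ to $\Sigma$-elements.

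(ii) For each $n\in\omega$ and each $\Sigma$-pair $w$ in $\coprod_nF$ lying
in $\ker\coprod h$, a finite set $Y(w)\subseteq\ker h$ of $\Sigma$-pairs in
$F$, such that $w$ lies in the congruence generated by the $n$ copies of
$Y(w)$.
\end{definition}

The sets $Y(w)$ record finite reasons for equalities in copowers. They are
what will let these equalities survive a passage to the limit.

\begin{lemma}\label{L.chart}
For any distinct $y,z\in\|R\|$ there is a chart with $h(x_0)=y$ and
$h(x_1)=z$.
\end{lemma}

\begin{proof}
Present $|R|$ by all its elements and all the relations holding among them.
Then $\coprod_n|R|$ is presented by $n$ copies of these generators and
relations. Since $\C$ is finitary, any equality between two words in
$\coprod_n|R|$ follows from the copies of finitely many relations. For each
such equality choose a finite set of relations with this property. For each
$a\in\|R\|$ and $\alpha\in\Omega_\D$, choose a word expressing $\alpha^R(a)$.

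Start with a countably infinite set $E_0\subseteq\|R\|$ containing $y,z$, and
with $\Sigma_0=\emptyset$. Obtain $E_{k+1}$ and $\Sigma_{k+1}$ from $E_k$ and
$\Sigma_k$ by adjoining the elements and operation symbols that occur in the
words chosen for members of $E_k$, or in the relations chosen for equalities
between $\Sigma_k$-words in $n\times E_k$ $(n\in\omega)$. The unions $E$ and
$\Sigma$ are countable. Identify $X$ with $E$ so that $x_0=y$ and $x_1=z$, and
let $h$ be evaluation. The chosen words give (i). The chosen relations give
(ii), since a retraction $\|R\|\to E$ carries a derivation in
$F_\C(n\times\|R\|)$ to one in $F_\C(n\times E)$.
\end{proof}

We use two standard facts \cite[Chapter~8]{Jech}. A union of at most $\kappa$
nonstationary subsets of $\kappa^+$ is nonstationary. In particular, a
function with at most $\kappa$ values on a stationary set is constant on a
stationary subset. Secondly, if $K_\gamma$ $(\gamma<\kappa^+)$ are closed
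unbounded, then so is their diagonal intersection
$\{\xi\mid\xi\in K_\gamma\text{ for all }\gamma<\xi\}$.

The data of a chart indexed by $\xi$ will be written $h_\xi$, $\Sigma_\xi$,
$\alpha^\xi$, $Y_\xi$. Maps are applied to tuples coordinatewise.

\begin{lemma}\label{L.split}
There are a stationary set $W\subseteq\kappa^+$, charts indexed by $\xi\in W$,
and an $m\in\omega$, such that the tuples
$\by_\xi=(h_\xi(x_0),\dots,h_\xi(x_m))$ have the following property. For every
stationary $U\subseteq W$ and every cardinal $\rho$ with $2^\rho\leq\kappa$,
there is a $\gamma<\sigma$ for which the set
\[
V_\gamma(U)=\{\,v\in B_\gamma^{m+1}\mid
\{\xi\in U\mid\pi_\gamma(\by_\xi)=v\}\text{ is stationary}\,\}
\]
has at least $\rho$ elements.
\end{lemma}

\begin{proof}
\emph{Case 1: $\sigma<\kappa^+$.} Then $\cd(B_\sigma)>\kappa$. Put
$W=\kappa^+$ and $m=0$, and choose charts for which the elements
$\pi_\sigma h_\xi(x_0)$ are distinct. As $\sigma$ is a limit ordinal, any two
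of the $\by_\xi$ are separated by $\pi_\gamma$ for all large $\gamma<\sigma$.

Suppose $\cd(V_\gamma(U))<\rho$ for all $\gamma<\sigma$. Delete from $U$ the
nonstationary fibers of all the maps $\xi\mapsto\pi_\gamma(\by_\xi)$. There
are at most $\kappa$ of these fibers, so a stationary set $U'$ remains, and
$\pi_\gamma(\by_\xi)\in V_\gamma(U)$ for all $\xi\in U'$ and $\gamma<\sigma$.
If $\cf(\sigma)>\rho$, then a single $\pi_\gamma$ separates the $\by_\xi$ for
$\rho$ given members $\xi$ of $U'$, a contradiction. If
$\cf(\sigma)\leq\rho$, then $\xi\in U'$ is determined by the values
$\pi_\gamma(\by_\xi)$ at $\cf(\sigma)$ cofinal ordinals $\gamma$. This gives
$\kappa^+\leq\rho^{\cf(\sigma)}\leq2^\rho\leq\kappa$, again a contradiction.

\smallskip
\emph{Case 2: $\sigma=\kappa^+$.} For each $\xi<\kappa^+$ choose
$y_\xi,z_\xi$ with
\begin{equation}\label{x.pair}
\pi_\xi(y_\xi)=\pi_\xi(z_\xi),\qquad\tau_\xi(y_\xi)\neq\tau_\xi(z_\xi),
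\end{equation}
and a chart with $h_\xi(x_0)=y_\xi$ and $h_\xi(x_1)=z_\xi$. Each $f_i$ is used
as a test at most once. Hence there are a stationary set $W$ of nonzero limit
ordinals, an operation $\beta\in\Omega_\D$, and elements
$u_0,u_1\in\coprod_{\ari(\beta)}F$, such that for all $\xi\in W$,
\[
\tau_\xi=(\textstyle\coprod\pi_\xi)\,\beta^R,\qquad
\beta^\xi(x_0)=u_0,\qquad\beta^\xi(x_1)=u_1.
\]
Choose $m$ so that $u_0$ and $u_1$ are words in copies of $x_0,\dots,x_m$.

Let $U\subseteq W$ be stationary. Each $V_\gamma(U)$ is nonempty. We first
show that some $V_\gamma(U)$ has at least two elements. If not, then for each
$\gamma$ there is a closed unbounded $K_\gamma$ such that
$\pi_\gamma(\by_\xi)$ is constant on $U\cap K_\gamma$. Take $\xi<\eta$ in $U$
and in the diagonal intersection of the $K_\gamma$. Then
$\pi_\gamma(\by_\xi)=\pi_\gamma(\by_\eta)$ for all $\gamma<\xi$. Since $\xi$
is a limit ordinal, $\pi_\xi(\by_\xi)=\pi_\xi(\by_\eta)$. Therefore
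\[
\tau_\xi(y_\eta)=(\textstyle\coprod\pi_\xi h_\eta)(u_0)
=(\coprod\pi_\xi h_\xi)(u_0)=\tau_\xi(y_\xi),
\]
and likewise $\tau_\xi(z_\eta)=\tau_\xi(z_\xi)$. By \eqref{x.pair},
$\tau_\xi$ separates $y_\eta$ from $z_\eta$. But
$(y_\eta,z_\eta)\in\ker\pi_\eta\subseteq\ker\tau_\xi$, a contradiction.

For $\gamma\leq\delta<\kappa^+$, the natural map $V_\delta(U)\to V_\gamma(U)$
is onto, because a stationary set cut into at most $\kappa$ pieces has a
stationary piece. Apply the preceding paragraph to each of the at most
$\kappa$ stationary fibers at level $\gamma$. We find that for all large
$\delta<\kappa^+$, every member of $V_\gamma(U)$ has at least two preimages in
$V_\delta(U)$. So there is an increasing sequence
$(\gamma_\iota)_{\iota\leq\rho}$ in $\kappa^+$ in which each
$\gamma_{\iota+1}$ is this large relative to $\gamma_\iota$. Fix
$v\in V_{\gamma_\rho}(U)$. For each $\iota<\rho$, some member of
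$V_{\gamma_\rho}(U)$ has the same image as $v$ at level $\gamma_\iota$, and a
different image at level $\gamma_{\iota+1}$. These $\rho$ members are
distinct.
\end{proof}

\section{Limits of charts, and the gap theorem.}\label{S.gap}

Fix $W$, $m$ and the charts given by Lemma~\ref{L.split}.

\begin{lemma}\label{L.limit}
Let $U_0\supseteq U_1\supseteq\cdots$ be nonempty subsets of $W$. Say that a
statement about $\xi$ holds \emph{eventually} if it holds throughout some
$U_n$. Assume that

\textup{(a)} each $\alpha^\xi(x)$ and each $f_ih_\xi(x)$ $(x\in X)$ is
eventually constant;

\textup{(b)} each $Y_\xi(w)$ that is eventually defined is eventually
constant.

\noindent
Then there is a homomorphism $h:F\to|R|$ with the following property. If
$\gamma<\sigma$, and $\pi_\gamma h_\xi(x)$ is eventually constant for every
$x\in X$, then for every $x$ its eventual value is $\pi_\gamma h(x)$.
\end{lemma}

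\begin{proof}
Since $\C$ is finitary, homomorphisms on a free algebra that eventually agree
with a fixed homomorphism at each generator eventually do so at each element.
We use this repeatedly.

The eventual values in (a) define co-operations $\alpha^\infty$ on $F$, and
homomorphisms $f_i^\infty:F\to S^i\ba$. We claim that for every
$\Omega_\D$-term $s$ and every $p\in F$,
\begin{equation}\label{x.conv}
s^\xi(p)=s^\infty(p)\quad\text{eventually.}
\end{equation}
This is clear if $s$ is a variable. Let $s=\alpha((s_j)_j)$, and assume
\eqref{x.conv} for all the $s_j$. For $x\in X$, the element $\alpha^\xi(x)$
eventually equals $\alpha^\infty(x)$, which is a word in finitely many
generators $(j,x')$. By \eqref{x.derived}, $s^\xi(x)$ is then that word
evaluated at the finitely many elements $s_j^\xi(x')$, each of which
eventually equals $s_j^\infty(x')$. This proves \eqref{x.conv}. A similar
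induction shows that $s^\xi$ carries $\Sigma_\xi$-elements to
$\Sigma_\xi$-elements.

Call a pair $w$ in $\coprod_IF$ \emph{stable} if eventually it is a
$\Sigma_\xi$-pair lying in $\ker\coprod h_\xi$. Let $e:F\to A$ be the quotient
map by the congruence generated by the stable pairs in $F$. We claim that
\begin{equation}\label{x.stable}
\text{for every $I$, every stable pair $w$ in $\textstyle\coprod_IF$ lies in
$\ker\textstyle\coprod e$.}
\end{equation}
Only finitely many indices in $I$ are needed to express $w$. So there are
$n\in\omega$ and maps $r:I\to n$, $j:n\to I$ with $j_*r_*w=w$. The pair
$r_*w$ is stable, so $Y_\xi(r_*w)$ is eventually defined. By (b) it has an
eventual value $Y$, and the members of $Y$ are then stable. As $r_*w$ lies in
the congruence generated by the copies of $Y$, it lies in $\ker\coprod e$.
Applying $j_*$ gives \eqref{x.stable}.

We now make $A$ a $\D$-coalgebra over $S$. Let $(p,p')$ be a stable pair in
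$F$. The pair $(\alpha^\infty p,\alpha^\infty p')$ eventually equals
$(\alpha^\xi p,\alpha^\xi p')$, and $(\coprod h_\xi)\alpha^\xi=\alpha^Rh_\xi$,
so it is stable too. By \eqref{x.stable}, the $\alpha^\infty$ descend to $A$.
Next let $s=t$ be an identity of $\D$, and $x\in X$. We have
\[
(\textstyle\coprod h_\xi)\,s^\xi=s^Rh_\xi=t^Rh_\xi=(\coprod h_\xi)\,t^\xi,
\]
so $(s^\infty x,t^\infty x)$ is stable by \eqref{x.conv}. By
\eqref{x.stable}, $s^A=t^A$. Finally, $f_i^\infty$ eventually agrees with
$f_ih_\xi$ at each element. So it identifies stable pairs, and descends to
$A$. The equations \eqref{x.over} for each $S^i$, and compatibility with the
arrows of the diagram, hold for the $\alpha^\xi$ and $f_ih_\xi$. Evaluating
them at a generator, we see that they hold for the $\alpha^\infty$ and
$f_i^\infty$.

Let $h$ be the composite of $e$ with the morphism $A\to R$ given by finality.
Thus
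\[
f_ih=f_i^\infty,\qquad\alpha^Rh=(\textstyle\coprod h)\,\alpha^\infty.
\]
Given $\gamma$ as in the statement, choose a homomorphism $g:F\to|R|$ such
that $\pi_\gamma g(x)$ is the eventual value of $\pi_\gamma h_\xi(x)$ for each
$x\in X$. We must prove $\pi_\gamma g=\pi_\gamma h$, that is,
$\tau_\delta g=\tau_\delta h$ for all $\delta<\gamma$. We use induction on
$\delta$. The inductive hypothesis says that $\pi_\delta g=\pi_\delta h$. Both
$\pi_\delta$ and $\tau_\delta$ factor through $\pi_\gamma$. Let $x\in X$. If
$\tau_\delta=f_i$, then eventually
\[
\tau_\delta g(x)=f_ih_\xi(x)=f_i^\infty(x)=\tau_\delta h(x).
\]
If $\tau_\delta=(\coprod\pi_\delta)\alpha^R$, then eventually
\begin{align*}
\tau_\delta g(x)=\tau_\delta h_\xi(x)
&=(\textstyle\coprod\pi_\delta h_\xi)(\alpha^\xi x)
=(\coprod\pi_\delta g)(\alpha^\infty x)\\
&=(\textstyle\coprod\pi_\delta h)(\alpha^\infty x)=\tau_\delta h(x).
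\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{T.gap}
Assume \eqref{x.hyp}, and let $R$ be the final $\D$-coalgebra over $S$. If
$\cd(\|R\|)>\kappa$, then
\[
\prod\nolimits_{n\in\omega}\rho_n\ \leq\ \cd(\|R\|)\ \leq\ \kappa^{\aleph_0}
\]
for every sequence of nonzero cardinals $\rho_n$ with $2^{\rho_n}\leq\kappa$.
In particular, $\cd(\|R\|)\geq2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Since $\cd(S\ba)\leq\kappa^{\aleph_0}$, the upper bound follows from
Theorem~\ref{T.final}.

For each finite sequence $a\in\prod_{k<n}\rho_k$ we construct a stationary set
$W_a$, an ordinal $\gamma_a<\sigma$, and an $\omega$-indexed list $L_a$ of
functions on $W_a$. Start with $W_\emptyset=W$. Given $W_a$, where $a$ has
length $n$, use Lemma~\ref{L.split} to choose $\gamma_a$ and distinct elements
$v_{a,\iota}\in V_{\gamma_a}(W_a)$ $(\iota<\rho_n)$. Let $L_a$ list the
functions sending $\xi\in W_a$ to
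\[
\alpha^\xi(x),\qquad f_ih_\xi(x),\qquad\pi_{\gamma_a}h_\xi(x),\qquad Y_\xi(w).
\]
Here $\alpha$, $i$ and $x\in X$ are arbitrary, and $w$ ranges over the pairs
for which $Y_\xi(w)$ is defined for all $\xi\in W_a$. There are countably many
such functions, because even a single $Y_\xi$ has countable domain. Each takes
at most $\kappa$ values. So for each $\iota<\rho_n$ we can choose a stationary
$W_{a\iota}\subseteq W_a$ on which $\pi_{\gamma_a}(\by_\xi)=v_{a,\iota}$, and
on which the first $n+1$ members of $L_{a'}$ are constant for every initial
segment $a'$ of $a$, including $a$ itself.

Let $b\in\prod_{n\in\omega}\rho_n$, and write $b|n$ for its initial segment of
length $n$. Along the sequence $U_n=W_{b|n}$, every function in any of the
lists $L_{b|n}$ is eventually constant. So Lemma~\ref{L.limit} applies, and
its conclusion holds for each $\gamma=\gamma_{b|n}$. It gives a homomorphism
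$h_b:F\to|R|$ with
\[
\pi_{\gamma_{b|n}}\bigl(h_b(x_0),\dots,h_b(x_m)\bigr)=v_{b|n,\,b(n)}
\qquad(n\in\omega).
\]
If $b\neq b'$, apply this at the first $n$ with $b(n)\neq b'(n)$. We see that
$b\mapsto(h_b(x_0),\dots,h_b(x_m))$ is a one-to-one map into $\|R\|^{m+1}$,
which has the same cardinality as $\|R\|$.
\end{proof}

Taking $\kappa=\aleph_0$, we get the following.

\begin{corollary}\label{C.countable}
Let $\C$ and $\D$ have countably many operations, those of $\C$ finitary and
those of $\D$ of countable arity. Then each of the following is either
countable or of cardinality exactly $2^{\aleph_0}$: the final $\D$-coalgebra
in $\C$, the cofree $\D$-coalgebra on a countable algebra, and the limit of a
countable diagram of countable $\D$-coalgebras.\qed
\end{corollary}

In the next statement $\aleph_0$ counts as a strong limit cardinal.

\begin{corollary}\label{C.kappa}
Assume \eqref{x.hyp}. Suppose that either
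$\theta\leq\kappa\leq\theta^{\aleph_0}$ for some strong limit cardinal
$\theta$, or $\kappa^{\aleph_0}\leq\kappa^+$. Then the final $\D$-coalgebra
$R$ over $S$ satisfies
\begin{equation}\label{x.dich}
\cd(\|R\|)\leq\kappa\qquad\text{or}\qquad\cd(\|R\|)=\kappa^{\aleph_0}.
\end{equation}
In particular, \eqref{x.dich} holds if $\kappa\leq2^{\aleph_0}$, if
$\kappa<\aleph_\omega$, or if $\kappa$ is a strong limit. Under the Singular
Cardinal Hypothesis it holds for every infinite $\kappa$.
\end{corollary}

\begin{proof}
If $\kappa^{\aleph_0}\leq\kappa^+$, the upper bound suffices. This covers the
first hypothesis when $\cf(\theta)>\omega$, since then
$\theta^{\aleph_0}=\theta$. If $\cf(\theta)=\omega$, apply
Theorem~\ref{T.gap} to an increasing sequence $(\rho_n)$ with supremum
$\theta$. Its product is $\theta^{\aleph_0}=\kappa^{\aleph_0}$. For the last
assertions, take $\theta=\aleph_0$ when $\kappa\leq2^{\aleph_0}$, and
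$\theta=\kappa$ when $\kappa$ is a strong limit. For $\kappa>2^{\aleph_0}$,
one has $\kappa^{\aleph_0}=\kappa$ if $\kappa<\aleph_\omega$, and
$\kappa^{\aleph_0}\leq\kappa^+$ under the Singular Cardinal Hypothesis
\cite[Chapter~5]{Jech}.
\end{proof}

\section{A remaining question.}\label{S.question}

I have not been able to remove the condition on $\kappa$ from
Corollary~\ref{C.kappa}.

\begin{question}
Under \eqref{x.hyp}, is \eqref{x.dich} provable in \textup{ZFC} for every
infinite $\kappa$?
\end{question}

A typical undecided case is $\kappa=\aleph_\omega$, with
$2^{\aleph_0}<\aleph_\omega<2^{\aleph_1}$ and
$\aleph_\omega^{\aleph_0}>\aleph_{\omega+1}$. The condition
$2^\rho\leq\kappa$ was needed only in Case~1 of Lemma~\ref{L.split}; Case~2
works for all $\rho\leq\kappa$. Strong limit hypotheses likewise appear in
Shelah's dichotomies for inverse limits of groups \cite{Shelah}.

\begin{center}\textbf{II. EXAMPLES.}\end{center}

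\section{Varieties without identities attain the bound.}\label{S.exact}

We shall use Lambek's lemma \cite{Lambek}: if $H$ is an endofunctor of a
category, and $A\to H(A)$ is final among all morphisms of the form
$A'\to H(A')$, then it is an isomorphism.

\begin{theorem}\label{T.exact}
Let $\Omega_\C$ and $\Omega_\D$ be any small sets of operations, each having
no zeroary operation and at least one operation of arity $\geq2$. Let $\C$ and
$\D$ be defined by no identities, and let $B$ be any nonempty $\C$-algebra.
Then the cofree $\D$-coalgebra $R$ on $B$ has cardinality exactly $\mu$, where
\eqref{x.mu} is read with $\Delta=\Omega_\D$ and $S\ba=B$.
\end{theorem}

When $B$ has one element, $R$ is the final object of $\Coalg(\C,\D)$.

\begin{proof}
Write $A=|R|$ and $\rho=\cd(A)$. By Theorem~\ref{T.final} it suffices to show
that $\rho$ satisfies the conditions \eqref{x.mu}. The algebra $B$, with every
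co-operation equal to $q_0$, maps to $R$, so $A$ is nonempty. By Lambek's
lemma,
\begin{equation}\label{x.lambek}
A\ \cong\ B\times\prod_{\alpha\in\Omega_\D}\ \coprod\nolimits_{\ari(\alpha)}A.
\end{equation}

As $\C$ has no identities and no zeroary operations, its copowers have the
usual normal form. The copies $q_i(A)$ are disjoint, and every element is
uniquely a word in their elements in which no operation is applied to a tuple
of elements from a single copy. So \eqref{x.lambek} gives $\rho\geq\cd(B)$,
$\rho\geq\ari(\alpha)$ for all $\alpha$ (hence $\rho\geq2$), and
$\rho\geq\rho^{\cd(\Omega_\D)}$.

Fix $\beta\in\Omega_\D$ of arity $\geq2$. In $\coprod_{\ari(\beta)}A$ consider
the elements
\[
o(q_0a_0,\ q_1a_1,\ q_1a_2,\ \dots),
\]
where $o\in\Omega_\C$ has arity $\geq2$ and $(a_j)\in A^{\ari(o)}$. They are
in normal form, so they are distinct for distinct choices of $o$ and $(a_j)$.
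Distinct unary operations take distinct values at any one of them. Hence
$\rho\geq\cd(\Omega_\C)$, and $\rho\geq\rho^{\ari(o)}$ for all
$o\in\Omega_\C$.

It remains to show that $\rho^{\aleph_0}\leq\rho$. Fix $o$ of arity $\geq2$,
and let $(a_n)\in A^\omega$. Extend the coalgebra structure of $R$ to
$A\amalg F_\C(\{x_0,x_1,\dots\})$ by setting
\[
\beta(x_n)=o(q_0a_n,\ q_1x_{n+1},\ q_1x_{n+1},\ \dots),\qquad
\alpha(x_n)=q_0x_n\quad(\alpha\neq\beta),
\]
and map the $x_n$ to $B$ arbitrarily. The resulting morphism to $R$ is the
identity on $A$, by finality. So the images $z_n$ of the $x_n$ satisfy
$\beta^R(z_n)=o(q_0a_n,q_1z_{n+1},q_1z_{n+1},\dots)$. By the normal form,
$z_n$ determines $a_n$ and $z_{n+1}$. Thus $(a_n)\mapsto z_0$ is one-to-one.
\end{proof}

\section{Large varieties with no initial representable functor.}
\label{S.large}

Some hypothesis on $\D$ is needed in Theorem~\ref{T.final}. Let $\C$ be the
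variety of sets with two distinguished elements $0,1$. Let $\D$ have a zeroary
operation for each small ordinal, and no identities. For each $\gamma$, make
$\{0,1,x\}$ a coalgebra by letting the $\gamma$-th co-operation send $x$ to
$1$, and all the others send it to $0$. These elements $x$ would have distinct
images in a final coalgebra, which therefore could not be small.

For $\D$, the existence of free algebras is enough. For $\C$ it is not.

\begin{theorem}\label{T.large}
There are a large variety $\C$ having free algebras, and a finitary variety
$\D$ with countably many operations, such that $\Rep(\C,\D)$ has no initial
object.
\end{theorem}

\begin{proof}
An object of $\C$ is an abelian group with a distinguished element $c$, and an
$\iota$-ary operation $g_{\iota,n}$ for each infinite cardinal $\iota$ and
each integer $n\geq1$. We impose identities saying the following.

(a) $n\,g_{\iota,n}=0$.

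(b) $g_{\iota,n}$ vanishes whenever two of its arguments are equal.

(c) The value of $g_{\iota,n}$ is unchanged if one adds to each argument a
finite sum of values of operations $g_{\iota',n'}$.

Let $N(A)$ be the subgroup of $A$ consisting of such finite sums. Suppose $A$
is generated by a set $X$, and put $\chi=\cd(X)+\aleph_0$. The subgroup
generated by $X$, $c$ and $N(A)$ is a subalgebra, so it equals $A$, and
$\cd(A/N(A))\leq\chi$. By (b) and (c), $g_{\iota,n}$ vanishes on $A$ if
$\iota>\chi$, and takes at most $2^\chi$ values otherwise. So
$\cd(A)\leq2^\chi$, and the algebras generated by $X$ have a small set of
isomorphism types. Hence $\C$ has free algebras. It therefore has small
coproducts, given by generators and relations. In its initial algebra $A_0$
the element $c$ has infinite order, as one sees by mapping to $\mathbb Z$ with
$c=1$ and all $g_{\iota,n}=0$.

Let $\D$ have one zeroary operation, $\aleph_0$ binary operations, and no
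identities. Suppose there is a final $\D$-coalgebra, with underlying algebra
$A$. By Lambek's lemma,
\begin{equation}\label{x.fix}
A\ \cong\ A_0\times\prod\nolimits_{n\geq1}(A\amalg A).
\end{equation}
Since $A$ is a retract of $A\amalg A$, the group $A$ contains copies of
$\mathbb Z$ and of $A^\omega$. So its torsion-free rank $\rho$ is infinite.
Let $V$ be the quotient of this group by the subgroup of elements $a$ with
$ka\in\mathbb Zc$ for some integer $k\geq1$. Then $\cd(V)=\rho$. Let $J$ be
the set of one-to-one $\rho$-tuples in $V\oplus V$ that are contained in
neither $V\oplus0$ nor $0\oplus V$. It has cardinality $2^\rho$.

For $n\geq1$, make the group
\[
E_n=V\oplus V\oplus\bigoplus\nolimits_{j\in J}\mathbb Z/n\mathbb Z
\]
a $\C$-algebra as follows. Put $c=0$. Let $g_{\rho,n}$ send a tuple whose
projection to $V\oplus V$ is $j\in J$ to the $j$-th generator of the last
summand, and send all other tuples to $0$. Let the remaining operations
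$g_{\iota',n'}$ vanish. Conditions (a)--(c) are immediate. The two evident
maps $A\to V\to E_n$ are $\C$-homomorphisms, because they annihilate $c$ and
$N(A)$, and every $g_{\iota',n'}$ vanishes on tuples from the image of either.
So they induce a homomorphism $A\amalg A\to E_n$. Its image projects onto
$V\oplus V$, and therefore contains every generator of the last summand. Let
$u_{j,n}\in A\amalg A$ map to the $j$-th generator.

Consider the elements $u_j=(u_{j,n})_{n\geq1}$ of $\prod_{n\geq1}(A\amalg A)$.
In any integer relation among them, each coefficient is divisible by every
$n$. So they are linearly independent. By \eqref{x.fix}, $\rho\geq2^\rho$,
which is impossible.
\end{proof}

\section{Intermediate cardinalities outside the gap theorem.}\label{S.inter}

We end by showing that neither of the first two assumptions in \eqref{x.hyp}
can be omitted.

First allow $\C$ an infinitary operation. Let $A$ be a set of any cardinality
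between $2$ and $2^{\aleph_0}$. Give it two distinct constants $0,1$, and an
$\omega$-ary operation mapping $\{0,1\}^\omega$ onto $A$. Let $\C$ be the
variety generated by $A$. Since $A$ is generated by its constants, it is the
initial algebra of $\C$. If $\D$ is the variety of pointed sets, a
$\D$-coalgebra is an algebra with a homomorphism to $A$, so the final one is
$A$ itself. Thus every infinite cardinal up to the continuum occurs, although
$\C$ has three operations and $\D$ has one.

Now let $\C=\Set$, and allow $\D$ to have $\aleph_1$ operations. Take a tree
of height $\omega_1$ with countable levels $T_\gamma$, and predecessor maps
$p_{\gamma\delta}:T_\delta\to T_\gamma$ $(\gamma<\delta)$. Let $\D$ have a
$T_\gamma$-ary operation $\alpha_\gamma$ for each $\gamma$, subject to
\[
\alpha_\gamma(x,x,\dots)=x,\qquad
\alpha_\delta\bigl((x_{p_{\gamma\delta}(t)})_{t\in T_\delta}\bigr)
=\alpha_\gamma\bigl((x_t)_{t\in T_\gamma}\bigr).
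\]
A co-operation $\alpha_\gamma^R$ is a map $|R|\to T_\gamma\times|R|$. The
first identity says that its second component is the identity map. The second
says that the first components are compatible. So a $\D$-coalgebra is a set
with a map to the set of cofinal branches of the tree, and that set of
branches is the final coalgebra.

It is consistent that such a tree has exactly $\aleph_2$ cofinal branches
while $2^{\aleph_0}=\aleph_3$. Start with a Kurepa tree in the constructible
universe \cite{Jech}, and add $\aleph_3$ Cohen reals. This forcing has the
Knaster property, so it preserves cardinals and adds no cofinal branches to
the tree. In the resulting model all the data have size at most
$\kappa=\aleph_1$, yet the final coalgebra has cardinality strictly between
$\kappa$ and $2^{\aleph_0}$.

\end{document}
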